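\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\title[Master equations with endogenous common noise]{A short proof of wellposedness for master equations with endogenous common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

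\begin{document}

\begin{abstract}
Bertucci and Meynard proved that a mean field game master equation whose common noise is influenced by the players has a unique global Lipschitz solution, under a joint monotonicity condition of $L^2$ type or of flat type. We give a short, self-contained proof of both versions, under the same hypotheses and with additive common noise included. The life span of a solution is controlled by the Lipschitz constant of its lift to random variables alone, and in the $L^2$ case one integration by parts bounds this constant. The proof uses no viscosity solutions, no theory of forward-backward systems and no stochastic calculus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{General introduction}
This paper deals with mean field games (MFG) in which the common noise is a finite dimensional process $\theta$ that enters the coefficients of the game, and whose own drift depends on the players. MFG and their master equation go back to Lasry and Lions \cite{LL,Lions}. Solutions of this equation may blow up, and global ones are usually obtained from flat monotonicity \cite{CDLL,CD} or from $L^2$ (displacement) monotonicity \cite{Lions,GMMZ}; see also \cite[Section 10.4]{Ber}. Once the players act on $\theta$, more is needed. After treating finite state spaces in \cite{BM0}, Bertucci and Meynard \cite{BM} found joint monotonicity conditions under which there is a unique global Lipschitz solution, in the sense of \cite{BLL}. Their result has an $L^2$-monotone version \cite[Theorem 4.30]{BM} and a flat monotone version \cite[Theorem 3.12]{BM}, and it extends to additive common noise \cite[Corollary 5.4]{BM}. Our purpose is to prove these three statements more simply.

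In \cite{BM}, the $L^2$ version takes four stages. A local theory is adapted from \cite{BLL}. An auxiliary function is shown to be a viscosity supersolution of an equation on $\cP_2(\R^{2d})$. A comparison principle gives its sign, and hence a Lipschitz bound on the lift of the solution to random variables. This bound is then converted into the pointwise bounds required by the blow-up criterion. The flat version relies on changes of probability, a covariation formula and a regularization of the data, and additive noise is handled by a further change of variables.

The other approach we know of goes through forward-backward stochastic differential equations, in which monotonicity is exploited by It\^o's formula \cite{HP,PW}. It was developed for conditional laws by Ahuja, Ren and Yang \cite{ARY}. Meynard uses such systems in \cite{M1}, and in \cite{M2} he carries the joint monotonicity of \cite{BM} over to games with a major player. This approach avoids viscosity solutions. In exchange, one works with two forward-backward systems, one for the population and one for a single player, and identifies their decoupling field.

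Our proof rests on two observations.
\begin{itemize}
\item[-] The life span of a solution depends on the initial condition only through the Lipschitz constant of its lift (Theorem \ref{thm:local}). This is precisely the constant that $L^2$-monotonicity controls, so a single estimate, on the population alone, gives global existence.
\item[-] The noises are additive, so the characteristics are ordinary differential equations and the difference of two of them is absolutely continuous. The estimate therefore follows from the ordinary product rule (Lemma \ref{lem:ibp}). In the flat case, the same lemma shows that the solution is a gradient.
\end{itemize}
No result of the papers above is used, not even local existence. The tools are the Cauchy--Lipschitz theorem, Gr\"onwall's lemma, conditional expectation and, in the flat case, the gradient bound for the heat kernel.

Several ideas are borrowed. The fixed point along characteristics is from \cite{BLL}, the lift from \cite{Lions}, and the quadratic form in $\theta$ from \cite{BM0,BM}. Lemma \ref{lem:ibp} is an elementary form of the duality of \cite{HP,PW}. Lemma \ref{lem:lift} is known, see \cite{CD,CSS,M1}. Step 2 of Theorem \ref{thm:local} is the last Gr\"onwall argument of \cite[Theorem 4.15]{BM}, moved inside the Picard iteration. Life spans that depend only on a weak norm of the data appear, for classical solutions, in \cite{GMMZ,JM}. In the flat case, differentiating the action is the classical method of characteristics, while the use of the heat kernel and the way the estimate is closed follow \cite{CDLL,BM}.

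\subsection{Setting of the problem}
Write $z=(\theta,\mu)$ for the pair formed by the noise variable and the distribution of players. With time reversed, the equation studied in \cite{BM} is the following system for $W(t,x,z)\in\R^d$:
\begin{equation}\label{eq:ME}
\left\{
\begin{aligned}
&\partial_tW+F(x,z,W)\cdot\nabla_xW+b(z,W(t,\cdot,z))\cdot\nabla_\theta W\\
&\qquad+\int F(y,z,W(t,y,z))\cdot D_\mu W(t,x,z)(y)\,\mu(dy)=\mathcal NW+G(x,z,W),\\
&W(0,\cdot)=W_0.
\end{aligned}
\right.
\end{equation}
Here
\[
\mathcal NW=\sigma_\theta\Delta_\theta W+(\sigma_x+\beta)\Big(\Delta_xW+\int\operatorname{div}_yD_\mu W\,d\mu\Big)+2\beta\int\operatorname{div}_xD_\mu W\,d\mu+\beta\iint\operatorname{Tr}D^2_{\mu\mu}W\,d\mu\,d\mu,
\]
and $\sigma_x,\sigma_\theta,\beta\ge0$ are the intensities of the idiosyncratic noise, of the noise driving $\theta$ and of the additive common noise. For a game with Hamiltonian $H$ and terminal cost $U_0$, one takes $(F,G,W_0)=(D_pH,-D_xH,\nabla_xU_0)$, and $W$ is the gradient in $x$ of the value function. Solutions are defined through characteristics, so the derivatives in \eqref{eq:ME} need not exist.

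\subsection{Organization of the paper}
Section \ref{sec:lip} defines and constructs Lipschitz solutions. Section \ref{sec:L2} proves the $L^2$-monotone theorem. Section \ref{sec:flat}, which does not depend on it, proves the flat monotone theorem. Section \ref{sec:noise} comments on the noises that are covered.

\subsection{Notation}
\begin{itemize}
\item[-] The pair $(\X,q)$ is either $(\R^d,2)$ or $(\T^d,1)$. Functions on $\T^d$ are seen as periodic functions on $\R^d$. Positions always belong to $\R^d$, and their laws are projected on $\X$.
\item[-] The space $\cZ=\R^n\times\cP_q(\X)$ has the distance $\dist(z,z')=|\theta-\theta'|+\cW_q(\mu,\mu')$, where $\cW_q$ is the Wasserstein distance. Its base point $z_*$ consists of $0$ and the Dirac mass at $0$. For $V$ defined on $\X\times\cZ$, $\Lip(V)$ is the Lipschitz constant for $|x-x'|+\dist(z,z')$.
\item[-] The probability space is a product $\Omega^0\times\Omega^1$. The first factor carries the common Brownian motions $B^c$ and $B^\theta$. The second carries a Brownian motion $B$ and an independent uniform variable. This variable and the Brownian motions up to time $s$ generate $\cF_s$. We set
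\[N_s=\sqrt{2\sigma_x}B_s+\sqrt{2\beta}B^c_s,\qquad N^\theta_s=\sqrt{2\sigma_\theta}B^\theta_s.\]
\item[-] The full expectation is $\E$. The expectation $\E^1$, the law $\cL(X)$ and the norm $\|X\|=(\E^1|X|^q)^{1/q}$ are taken on $\Omega^1$, with $\omega^0$ frozen. One has $\cW_q(\cL(X),\cL(X'))\le\|X-X'\|$. Any two measures are the laws of an $\cF_0$-measurable pair for which equality holds, and we call such a pair optimal.
\item[-] When two objects $\xi,\xi'$ are compared, $\delta\xi=\xi-\xi'$. We also write $\langle\varphi,\mu\rangle=\int\varphi\,d\mu$.
\end{itemize}

\subsection{Preliminaries}
For $V:\X\times\cZ\to\R^d$, let $[V]$ be the Lipschitz constant of its lift, that is, the least constant such that
\[
\|V(X,\theta,\cL(X))-V(X',\theta',\cL(X'))\|\le[V]\,(\|\delta X\|+|\delta\theta|)
\]
for all $X,X'\in L^q(\Omega^1)$ and $\theta,\theta'\in\R^n$. Only the joint law of $(X,X')$ matters, so it is enough to test $\cF_0$-measurable pairs.

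\begin{lemma}\label{lem:lift}
If $V$ is Lipschitz, then $[V]\le2\Lip(V)$, and $V(\cdot,z)$ is $[V]$-Lipschitz for every $z$.
\end{lemma}
\begin{proof}
The first claim follows from $\cW_q\le\|\delta X\|$. For the second, take $\xi$ of law $\mu$. Let $(X,X')$ equal $(x,x')$ on an event of probability $\varepsilon$, and $(\xi,\xi)$ elsewhere. Keeping only this event on the left-hand side,
\[\varepsilon^{1/q}\,|V(x,\theta,\cL(X))-V(x',\theta,\cL(X'))|\le[V]\,\varepsilon^{1/q}|x-x'|.\]
Divide by $\varepsilon^{1/q}$ and let $\varepsilon\to0$. Both laws tend to $\mu$ in $\cW_q$.
\end{proof}

\section{Lipschitz solutions and their life span}\label{sec:lip}

The following assumption is in force throughout. On $\R^d$ it follows from \cite[Hypothesis 4.22]{BM}, and on $\T^d$ from \cite[Hypothesis 3.1]{BM}.

\begin{hyp}\label{hyp:lip}
The map $W_0$ is Lipschitz. There is $L>0$ such that, for all $x,x',p,p',z,z'$, all Lipschitz $g,g':\X\to\R^d$ and all $X,X'\in L^q(\Omega^1)$ of laws $\mu,\mu'$,
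\begin{gather*}
|F(x,z,p)-F(x',z',p')|+|G(x,z,p)-G(x',z',p')|\le L\big(|\delta x|+\dist(z,z')+|\delta p|\big),\\
|b(z,g)-b(z',g')|\le L\big(\dist(z,z')+\|g(X)-g'(X')\|\big).
\end{gather*}
\end{hyp}

\subsection{Characteristics and definition}
A \emph{field} on $[0,T]$ is a Borel map $V:[0,T]\times\X\times\cZ\to\R^d$ such that $\Lip(V(t))$ is bounded and $V(t,0,z_*)$ is integrable in $t$. Fix a field, a horizon $t\le T$, a point $z=(\theta,\mu)$ and an $\cF_0$-measurable $X_0\in L^q$ of law $\mu$. The \emph{population} issued from $(X_0,\theta)$ is the solution on $[0,t]$ of
\begin{equation}\label{eq:pop}
X_s=X_0-\int_0^sF(X_r,z_r,Y_r)\,dr+N_s,\qquad\theta_s=\theta-\int_0^sb(z_r,v_r)\,dr+N^\theta_s,
\end{equation}
where
\[\mu_r=\cL(X_r),\qquad z_r=(\theta_r,\mu_r),\qquad v_r=V(t-r,\cdot,z_r),\qquad Y_r=v_r(X_r).\]
For fixed $\omega^0$, this is an ordinary differential equation for $(X-N,\theta-N^\theta)$ in the Banach space $L^q(\Omega^1)\times\R^n$, with a globally Lipschitz right-hand side. It has a unique solution, the limit of its Picard iterates. As one sees on these iterates, $z_s$ is a measurable function of $(t,s,z)$ and of the common noises up to time $s$, and does not depend on the choice of $X_0$.

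A \emph{player} in this population is a pathwise solution of
\begin{equation}\label{eq:player}
dx_r=-F(x_r,z_r,y_r)\,dr+dN_r,\qquad y_r=v_r(x_r),
\end{equation}
started at some time $s$ from an $\cF_s$-measurable position in $L^q$. In particular $X$ is a player. We write $F_r,G_r$ for the values of $F,G$ at $(x_r,z_r,y_r)$, and $b_r=b(z_r,v_r)$. Using the player with $x_0=x$, define
\[
\Phi V(t,x,z)=\E\Big[W_0(x_t,z_t)+\int_0^tG_r\,dr\Big].
\]

\begin{definition}
A Lipschitz solution of \eqref{eq:ME} on $[0,T]$ is a field $W$ such that $\Phi W=W$. A Lipschitz solution on $[0,+\infty)$ is a map that is one on every $[0,T]$.
\end{definition}

This is the notion used in \cite{BLL,BM}, where the conditional law $\mu_s$ is described by its Fokker--Planck equation.

By uniqueness in \eqref{eq:pop} and \eqref{eq:player}, the process $(x_{s+\cdot},z_{s+\cdot})$ is the characteristic with horizon $t-s$ issued from $(x_s,z_s)$ and driven by the increments of the noises after $s$. These increments are independent of $\cF_s$. We call this the \emph{flow property}. It gives, for every player,
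\begin{equation}\label{eq:flow}
\Phi V(t-s,x_s,z_s)=\E\Big[W_0(x_t,z_t)+\int_s^tG_r\,dr\,\Big|\,\cF_s\Big].
\end{equation}

\subsection{Local existence and uniqueness}
Take two fields $V,V'$ and, for each, a population and a player, with the same horizon and the same noises. Set
\[\rho_s=\|\delta X_s\|+|\delta\theta_s|\ \ge\ \dist(z_s,z'_s).\]
The noises cancel in the differences, so Hypothesis \ref{hyp:lip} gives the pathwise inequalities
\begin{align}
\rho_s&\le\rho_0+3L\int_0^s(\rho_r+\|\delta Y_r\|)\,dr,\label{eq:S1}\\
|\delta x_s|&\le|\delta x_0|+L\int_0^s(|\delta x_r|+\rho_r+|\delta y_r|)\,dr.\label{eq:S2}
\end{align}
For players started from points $x,x'$, it also gives
\begin{equation}\label{eq:S3}
|\Phi V(t,x,z)-\Phi V'(t,x',z')|\le\E\Big[\Lip(W_0)(|\delta x_t|+\rho_t)+L\int_0^t(|\delta x_r|+\rho_r+|\delta y_r|)\,dr\Big].
\end{equation}

\begin{thm}\label{thm:local}
Under Hypothesis \ref{hyp:lip}, there is at most one Lipschitz solution on any interval $[0,T]$, and there is one on $[0,\tau]$ for
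\[\tau=\frac{\ln2}{6L(1+[W_0])}.\]
\end{thm}
\begin{proof}
Let $K=2[W_0]+1$ and $c=3L(1+K)$, so that $e^{c\tau}=2$. On $[0,\tau]$, set $V^0=0$ and $V^{k+1}=\Phi V^k$. The bounds below show, by induction, that each $V^k$ is a field.

\smallskip
\noindent\textit{Step 1: the lift.}
Suppose that $[V(t)]\le K$ for $t\le\tau$, and compare two populations of $V$. Since $\|\delta Y_s\|\le K\rho_s$, \eqref{eq:S1} gives $\rho_s\le e^{cs}\rho_0$. Along $X$ and $X'$ we also have $\|\delta G_s\|\le L(2+K)\rho_s\le c\rho_s$. Apply \eqref{eq:flow} at $s=0$ to these two players. Conditional expectation is a contraction of $L^q$, so
\[[\Phi V(t)]\le[W_0]e^{ct}+\int_0^tce^{cs}\,ds\le2[W_0]+1=K.\]
Hence $[V^k(t)]\le K$ for all $k$. This is the only step that needs a short time.

\smallskip
\noindent\textit{Step 2: the pointwise Lipschitz constant.}
For the same $V$, take $(X_0,X'_0)$ optimal. Step 1 and Lemma \ref{lem:lift} give
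\[\rho_s\le2\dist(z,z'),\qquad|\delta y_s|\le K|\delta x_s|+\Lip(V(t-s))\,\rho_s.\]
Insert this in \eqref{eq:S2}, apply Gr\"onwall's lemma and use \eqref{eq:S3}. The result is the linear inequality
\[\Lip(\Phi V(t))\le C_1+C_1\int_0^t\Lip(V(r))\,dr,\]
where $C_1$ depends only on $L$, $K$ and $\Lip(W_0)$. Hence $\Lip(V^k(t))\le C_1e^{C_1t}$ for all $k$.

\smallskip
\noindent\textit{Step 3: convergence and uniqueness.}
Since fields may grow linearly, we use the norm
\[|V(t)|_*=\sup_{x,z}\frac{|V(t,x,z)|}{1+|x|+\dist(z,z_*)}.\]
Let $V,V'$ be fields on any interval $[0,T]$, with Lipschitz constants at most $M$. Constants now depend on $M$, $T$ and the data. Set $R_s=1+|x_s|+|\theta_s|+\|X_s\|$, with $X_0$ chosen so that $R_0=1+|x|+\dist(z,z_*)$. Both $|y_s|$ and $\|Y_s\|$ are at most $|V(t-s)|_*+2MR_s$. The linear growth of the data and Gr\"onwall's lemma give
\begin{equation}\label{eq:growth}
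\E R_s\le C\Big(R_0+\int_0^t|V(r)|_*\,dr\Big),\qquad|\Phi V(t)|_*\le C_2+C_2\int_0^t|V(r)|_*\,dr.
\end{equation}
In particular $|V^k(t)|_*\le C_2e^{C_2t}$ for all $k$.

Now start the characteristics of $V$ and $V'$ from the same data. Both $|\delta y_s|$ and $\|\delta Y_s\|$ are at most
\[2M(|\delta x_s|+\rho_s)+2R'_s\,|\delta V(t-s)|_*.\]
Add \eqref{eq:S1} and \eqref{eq:S2}, apply Gr\"onwall's lemma, and use \eqref{eq:S3} and the bound on $\E R'_s$. We obtain
\[|\Phi V(t)-\Phi V'(t)|_*\le C\int_0^t|V(r)-V'(r)|_*\,dr,\]
where $C$ also depends on a bound for $\int_0^T|V'(r)|_*\,dr$. Uniqueness follows by Gr\"onwall's lemma. For the iterates, $C$ can be taken independent of $k$, so $|V^{k+1}(t)-V^k(t)|_*\le C^{k+1}t^k/k!$. They converge to a field that satisfies the same bounds and is a fixed point of $\Phi$.
\end{proof}

\begin{corol}\label{cor:global}
Suppose that for every $T$ there is $C_T$ such that $[W(t)]\le C_T$ whenever $t\le T$ and $W$ is a Lipschitz solution on $[0,t]$. Then there is a unique Lipschitz solution on $[0,+\infty)$.
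\end{corol}
\begin{proof}
Given a solution $W$ on $[0,t]$ with $t\le T$, apply Theorem \ref{thm:local} to the initial condition $W(t)$. The new solution lives for a time at least $\ln2/(6L(1+C_T))$. By \eqref{eq:flow}, taken at the junction, the concatenation of the two is a solution. Finitely many steps reach $T$.
\end{proof}

\subsection{Integration by parts}
For a solution $W$ we write $w_s=W(t-s,\cdot,z_s)$ instead of $v_s$, and \eqref{eq:flow} becomes
\begin{equation}\label{eq:back}
y_s=\E\Big[y_t+\int_s^tG_r\,dr\,\Big|\,\cF_s\Big],\qquad y_t=W_0(x_t,z_t).
\end{equation}
By \eqref{eq:growth}, $W$ has linear growth uniformly in time. Characteristics with square integrable initial data therefore have bounded second moments, and so do $y$, $F$, $G$ and $b$ along them.

\begin{lemma}\label{lem:ibp}
Consider a player on $[0,t]$ for a Lipschitz solution, and let $\eta_s=\eta_0-\int_0^sa_r\,dr$ with $\eta_0$ $\cF_0$-measurable and $a$ progressively measurable. If $y_t$, $G$, $\eta_0$ and $a$ are square integrable, then
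\[\E[y_0\cdot\eta_0]=\E\Big[y_t\cdot\eta_t+\int_0^t(G_s\cdot\eta_s+y_s\cdot a_s)\,ds\Big].\]
\end{lemma}
\begin{proof}
The paths of $P_s=y_t+\int_s^tG_r\,dr$ and of $\eta$ are absolutely continuous, so
\[P_0\cdot\eta_0=y_t\cdot\eta_t+\int_0^t(G_s\cdot\eta_s+P_s\cdot a_s)\,ds.\]
Take expectations and use $\E[P_s|\cF_s]=y_s$.
\end{proof}

For a symmetric $n\times n$ matrix $A$, set $Q(\theta)=\frac12\theta\cdot A\theta$. For two populations, $\delta\theta$ has derivative $-\delta b$, so that
\begin{equation}\label{eq:Q}
Q(\delta\theta_0)=Q(\delta\theta_t)+\int_0^t\delta b_s\cdot A\,\delta\theta_s\,ds.
\end{equation}

\section{Wellposedness in the \texorpdfstring{$L^2$}{L2}-monotone case}\label{sec:L2}

Here $(\X,q)=(\R^d,2)$, and each noise may vanish. The next assumption is \cite[Hypothesis 4.26]{BM}, which we need only for Lipschitz $g,g'$.

\begin{hyp}\label{hyp:L2}
There are a symmetric matrix $A$ and $\alpha>0$ with the following property. Let $X,X'\in L^2(\Omega^1)$ and $\theta,\theta'\in\R^n$, and let $g,g'$ be bounded and Lipschitz. Set $z=(\theta,\cL(X))$ and $Y=g(X)$, define $z',Y'$ likewise, and let $Y^\lambda=\lambda Y+(1-\lambda)Y'$. Then
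\begin{gather}
\E^1[\delta W_0\cdot\delta X]+Q(\delta\theta)\ge\alpha\|\delta W_0\|^2,\label{eq:M0}\\
\E^1[\delta F\cdot\delta Y+\delta G\cdot\delta X]+\delta b\cdot A\,\delta\theta\ge\alpha\min_{\lambda\in[0,1]}\|G(X,z,Y^\lambda)-G(X',z',Y^\lambda)\|^2.\label{eq:M1}
\end{gather}
In the differences, $W_0$ is evaluated at $(X,z)$, $F$ and $G$ at $(X,z,Y)$, $b$ at $(z,g)$, and each of them at the corresponding primed point.
\end{hyp}

Inequality \eqref{eq:M1} extends to unbounded Lipschitz $g,g'$. Indeed, compose them with the projection on a ball whose radius tends to infinity. Then $Y$ and $Y'$ converge in $L^2$, and both sides converge by Hypothesis \ref{hyp:lip}.

\begin{thm}\label{thm:L2}
Under Hypotheses \ref{hyp:lip} and \ref{hyp:L2}, for any $\sigma_x,\sigma_\theta,\beta\ge0$, equation \eqref{eq:ME} has a unique Lipschitz solution on $[0,+\infty)$.
\end{thm}
\begin{proof}
Let $W$ be a solution on $[0,t]$ and take two of its populations. Let $m_s\ge0$ be the left-hand side of \eqref{eq:M1} at $(X_s,\theta_s,w_s)$ and $(X'_s,\theta'_s,w'_s)$. Since $\|Y-Y^\lambda\|+\|Y^\lambda-Y'\|=\|\delta Y\|$ for every $\lambda\in[0,1]$, \eqref{eq:M1} yields
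\begin{equation}\label{eq:dG}
\|\delta G_s\|\le\sqrt{m_s/\alpha}+L\|\delta Y_s\|.
\end{equation}
Apply Lemma \ref{lem:ibp} to the players $X$ and $X'$, both times with $\eta=\delta X$ and $a=\delta F$. Subtract, add \eqref{eq:Q}, and use \eqref{eq:M0} at time $t$:
\begin{equation}\label{eq:I}
I:=\E[\delta Y_0\cdot\delta X_0]+Q(\delta\theta_0)\ge\alpha\,\E|\delta Y_t|^2+\E\int_0^tm_s\,ds.
\end{equation}
By \eqref{eq:back}, and then by \eqref{eq:dG} and \eqref{eq:I},
\[
\E|\delta Y_s|^2\le2\,\E|\delta Y_t|^2+2t\int_s^t\E|\delta G_r|^2\,dr\le\frac{2+4t}{\alpha}\,I+4tL^2\int_s^t\E|\delta Y_r|^2\,dr.
\]
With $\kappa=(2+4t)e^{4L^2t^2}/\alpha$, Gr\"onwall's lemma gives
\[\|\delta Y_0\|^2\le\kappa I\le\kappa\big(\|\delta Y_0\|\,\rho_0+|A|\rho_0^2\big).\]
Now $Y_0=W(t,X_0,\theta,\cL(X_0))$, and the initial data are arbitrary. Hence $[W(t)]\le\kappa+\sqrt{\kappa|A|}$, and Corollary \ref{cor:global} applies.
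\end{proof}

\section{Wellposedness in the flat monotone case}\label{sec:flat}

Here $(\X,q)=(\T^d,1)$, $(F,G,W_0)=(D_pH,-D_xH,\nabla_xU_0)$ and $b=b(z)$. The next assumption gathers Hypotheses 3.2 and 3.8 of \cite{BM}.

\begin{hyp}\label{hyp:flat}
One has $\sigma_x>0$, $|W_0|\le L$ and $|F|+|G|\le L(1+|p|)$. The Hamiltonian has the form $H(x,z,p)=\bar H(x,p)-f(x,z)$, and for some $\alpha>0$ and all $x,p,p'$,
\begin{equation}\label{eq:convex}
\bar H(x,p')-\bar H(x,p)-D_p\bar H(x,p)\cdot(p'-p)\ge\alpha|p'-p|^2.
\end{equation}
There is a symmetric matrix $A$ such that, for all $z,z'$,
\begin{equation}\label{eq:LL}
\langle U_0(\cdot,z)-U_0(\cdot,z'),\delta\mu\rangle+Q(\delta\theta)\ge0,\qquad\langle f(\cdot,z)-f(\cdot,z'),\delta\mu\rangle+\delta b\cdot A\,\delta\theta\ge0.
\end{equation}
\end{hyp}

Subtracting $U_0(0,z)$ from $U_0$ and $H(0,z,0)$ from $H$ changes neither \eqref{eq:ME} nor the hypotheses, so we assume that these two functions vanish. Integrating gradients along segments then shows that $U_0$ is bounded and Lipschitz in $(x,z)$, and that $H$ is bounded and Lipschitz in $(x,z,p)$ for bounded $p$.

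In the rest of this section, $W$ is a Lipschitz solution on some $[0,T_0]\subset[0,T]$, and $t\le T_0$. Constants $C$ depend only on $T$ and the data. By \eqref{eq:back},
\[\E|y_s|\le L+L\int_s^t(1+\E|y_r|)\,dr,\]
so $|W|\le C$. Thus $F$, $G$ and $H$ are bounded along characteristics.

\subsection{The value function}
We define $U$ as the action of the player started from $x$:
\[
U(t,x,z)=\E\Big[U_0(x_t,z_t)+\int_0^t(y_s\cdot F_s-H_s)\,ds\Big],\qquad H_s=H(x_s,z_s,y_s).
\]
Along a population, set $u_s=U(t-s,\cdot,z_s)$ and $h_s=H(\cdot,z_s,w_s(\cdot))$. These random functions depend only on $\omega^0$.

\begin{lemma}\label{lem:U}
One has $\nabla_xU=W$. Moreover, let $d\xi_r=-a_r\,dr+dN_r$ on $[s,t]$, where $\xi_s$ is integrable and $\cF_s$-measurable, and $a$ is bounded and progressively measurable. Then
\begin{equation}\label{eq:chain}
u_s(\xi_s)=\E\Big[u_t(\xi_t)+\int_s^t\big(a_r\cdot w_r(\xi_r)-h_r(\xi_r)\big)\,dr\,\Big|\,\cF_s\Big].
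\end{equation}
\end{lemma}
\begin{proof}
The constants in the symbols $O(\cdot)$ below are deterministic, and may depend on $W$ and $a$.

Take two players in the same population, started from $x$ and $x'$. By \eqref{eq:S2}, $\delta x_s$ and $\delta y_s$ are $O(|x-x'|)$. Lemma \ref{lem:ibp} with $\eta=\delta x$, and the identity $\delta(y\cdot F)-y\cdot\delta F=F'\cdot\delta y$, give
\begin{align*}
U(t,x,z)-U(t,x',z)-W(t,x,z)\cdot(x-x')&=\E\big[U_0(x_t,z_t)-U_0(x'_t,z_t)-y_t\cdot\delta x_t\big]\\
&\quad+\E\int_0^t\big(F'_s\cdot\delta y_s-G_s\cdot\delta x_s-\delta H_s\big)\,ds.
\end{align*}
Since $W_0$, $F$ and $-G$ are the Lipschitz gradients $\nabla_xU_0$, $D_pH$ and $D_xH$, both terms are $O(|x-x'|^2)$ by Taylor's formula. Hence $\nabla_xU=W$.

Next let $[r_0,r_1]\subset[s,t]$ have length $\varepsilon$, and consider the player with $x_{r_0}=\xi_{r_0}$. By the flow property,
\[u_{r_0}(\xi_{r_0})=\E\Big[u_{r_1}(x_{r_1})+\int_{r_0}^{r_1}(y_r\cdot F_r-H_r)\,dr\,\Big|\,\cF_{r_0}\Big].\]
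The difference $x-\xi$ has derivative $a-F$, so it is $O(\varepsilon)$ on $[r_0,r_1]$. As $\nabla u_{r_1}=w_{r_1}$ is Lipschitz,
\[u_{r_1}(x_{r_1})=u_{r_1}(\xi_{r_1})+\int_{r_0}^{r_1}y_{r_1}\cdot(a_r-F_r)\,dr+O(\varepsilon^2).\]
By \eqref{eq:back}, $\E[y_{r_1}|\cF_r]=y_r+O(\varepsilon)$. Also $y_r=w_r(\xi_r)+O(\varepsilon)$ and $H_r=h_r(\xi_r)+O(\varepsilon)$. The terms in $F_r$ cancel, and we obtain \eqref{eq:chain} between $r_0$ and $r_1$ with an error $O(\varepsilon^2)$. Sum over a partition of $[s,t]$ and let its mesh tend to zero.
\end{proof}

\begin{remark}
For $a=0$ and $s=0$, \eqref{eq:chain} is the formula that defines the value function in \cite{BM}. Our $U$ is therefore the same function. Undoing the normalization of $U_0$ and $H$ only adds a function of $(t,z)$ to it.
\end{remark}

\begin{lemma}\label{lem:heat}
For any two populations issued from $z$ and $z'$, and all $x,x'$,
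\[|W(t,x,z)-W(t,x',z')|\le C\Big(|x-x'|+\sup_{s\le t}\E\rho_s\Big).\]
\end{lemma}
\begin{proof}
Set $k=x-x'$ and $J=|k|+\sup_s\E\rho_s$. Let $D_s=\|w_s(\cdot+k)-w'_s\|_\infty$. This is bounded, and it is the Lipschitz constant of $u_s(\cdot+k)-u'_s$. We have
\[D_t\le C(|k|+\rho_t),\qquad\|h_r(\cdot+k)-h'_r\|_\infty\le C(|k|+\rho_r+D_r).\]
For bounded $\varphi$, differentiating the Gaussian density shows that $\E^1\varphi(\cdot+N_r-N_s)$ has Lipschitz constant at most $\|\varphi\|_\infty/\sqrt{2\sigma_x(r-s)}$. Express $u_s(\cdot+k)-u'_s$ at rational points by \eqref{eq:chain} with $a=0$, and integrate first in the increments of $B$. Taking Lipschitz constants and then expectations,
\[\E D_s\le CJ+C\int_s^t\frac{\E D_r}{\sqrt{r-s}}\,dr.\]
For $\lambda>0$, the finite number $S=\sup_se^{-\lambda(t-s)}\E D_s$ therefore satisfies $S\le CJ+C\sqrt{\pi/\lambda}\,S$. Choosing $\lambda=4\pi C^2$ gives $D_0\le2Ce^{\lambda T}J$.
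\end{proof}

\subsection{Global existence}

\begin{thm}\label{thm:flat}
Under Hypotheses \ref{hyp:lip} and \ref{hyp:flat}, for any $\sigma_\theta,\beta\ge0$, equation \eqref{eq:ME} has a unique Lipschitz solution $W$ on $[0,+\infty)$, and $W=\nabla_xU$.
\end{thm}
\begin{proof}
By Corollary \ref{cor:global} and Lemmas \ref{lem:lift} and \ref{lem:U}, it suffices to show that $M=\Lip(W(t))$ is at most $C$. Take two populations with $(X_0,X'_0)$ optimal, so that $\rho_0=\dist(z,z')$. Write $\delta f_s=f(\cdot,z_s)-f(\cdot,z'_s)$.

Apply \eqref{eq:chain} to $u$ and to $u'$ along the same process $\xi=X$, for which $a_s=D_p\bar H(X_s,w_s(X_s))$. Subtracting and using \eqref{eq:convex},
\[
\langle\delta u_0,\mu_0\rangle\ge\E\Big[\langle\delta u_t,\mu_t\rangle+\int_0^t\Big(\langle\delta f_s,\mu_s\rangle+\alpha|(\delta w_s)(X_s)|^2\Big)\,ds\Big].
\]
Add the same inequality with the two populations exchanged, add \eqref{eq:Q}, and use \eqref{eq:LL}. Since $\delta u_0$ is $M\rho_0$-Lipschitz,
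\begin{equation}\label{eq:energy}
\alpha\,\E\int_0^t|(\delta w_s)(X_s)|^2\,ds\le\langle\delta u_0,\delta\mu_0\rangle+Q(\delta\theta_0)\le(M+|A|)\rho_0^2.
\end{equation}
Lemma \ref{lem:heat}, applied to two equal populations, shows that $W$ is $C$-Lipschitz in $x$ at all times. Hence $\|\delta Y_s\|\le\|(\delta w_s)(X_s)\|+C\rho_s$. By \eqref{eq:S1}, Gr\"onwall's lemma and \eqref{eq:energy},
\[\sup_{s\le t}\E\rho_s\le C\Big(\rho_0+\E\int_0^t|(\delta w_s)(X_s)|\,ds\Big)\le C\sqrt{1+M}\,\dist(z,z').\]
Lemma \ref{lem:heat} now gives $M\le C\sqrt{1+M}$. As $M$ is finite, it is bounded in terms of $T$ and the data.
\end{proof}

\section{Additive common noise and other noises}\label{sec:noise}

Theorems \ref{thm:L2} and \ref{thm:flat} with $\beta=0$ give Theorems 4.30 and 3.12 of \cite{BM}. With $\beta>0$ they give \cite[Corollary 5.4]{BM} and its flat counterpart. No separate argument was needed, because $B^c$ cancels in all differences of characteristics and only translates the function $\varphi$ in Lemma \ref{lem:heat}.

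\begin{remark}
We never used that $B^c$ and $B^\theta$ are independent of each other. The flow property only requires the pair to have stationary independent increments, so the correlated case of \cite[Remark 5.5]{BM} is covered. For the same reason, Sections \ref{sec:lip} and \ref{sec:L2} remain valid when $B$ and $(B^c,B^\theta)$ are square integrable L\'evy processes, solutions being defined by the corresponding characteristics.
\end{remark}

\end{document}
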